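\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\eps}{\varepsilon}

\title{Stochastic Functional Kolmogorov Equations with Delayed Self-Limitation:\\ A Sharp Threshold for Persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work determines when time delays destroy coexistence in a class of randomly fluctuating food webs. The existing theory of stochastic functional Kolmogorov equations derives persistence from invasion rates. It uses a dissipativity condition that excludes the classical models in which self-limitation acts only through the past. We remove this condition and find that invasion rates are then not enough, even for two species. What is missing is an explicit number $\kappa$, computed from the noise intensities, the feeding coefficients, and the behavior of the memory kernels at lag zero. If $\kappa>1$, the invasion criterion gives persistence and convergence in total variation to a stationary law whose critical moment has order $\kappa$. If $\kappa<1$, there is no stationary coexistence, whatever the invasion rates are. For Lotka--Volterra food chains, tree-like webs, and consumer-resource systems with any number of species, this yields necessary and sufficient conditions for persistence, apart from the case $\kappa=1$. In particular, arbitrarily short delays together with arbitrarily weak noise destroy persistence in the purely delayed predator-prey model, although each is harmless alone.
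\end{abstract}

\tableofcontents

\section{Introduction}

This work concerns the effect of memory on the coexistence of species in a random environment. Its motivation is a basic problem of mathematical ecology, posed for equations with delay by Nguyen, Nguyen, and Yin \cite{NNY1}: find conditions that are both necessary and sufficient for all species of a community to persist. The usual answer is given in terms of invasion rates, the average growth rates of rare species. We show that in the presence of delay a second quantity is needed, and we compute it.

The systems under consideration have the form
\begin{equation}\label{kol}
dX_i(t)=X_i(t)f_i(\X_t)\,dt+\sigma_iX_i(t)\,dB_i(t),\qquad i=1,\dots,n,
\end{equation}
where $\X_t$ is the recent history of the community. A standard example is the predator-prey model
\begin{equation}\label{pp}
\begin{cases}
dX_1(t)=X_1(t)\Big(a_1-b_{11}\displaystyle\int X_1(t-s)\,\nu(ds)-b_{12}X_2(t-\tau_1)\Big)dt+\sigma_1X_1(t)\,dB_1(t),\\[1.5ex]
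dX_2(t)=X_2(t)\Big(-d_2+cX_1(t-\tau_2)-b_{22}X_2(t-\tau_3)\Big)dt+\sigma_2X_2(t)\,dB_2(t),
\end{cases}
\end{equation}
in which all constants are positive and $\nu$ is a probability measure on a bounded interval of lags. Delayed self-limitation of this kind goes back to Hutchinson \cite{Hut}; see also May \cite{May} and Cushing \cite{Cus}. The invasion rate of the predator is
\begin{equation}\label{lam}
\lambda=\frac{c\,(a_1-\sigma_1^2/2)}{b_{11}}-d_2-\frac{\sigma_2^2}{2}.
\end{equation}
It does not depend on the delays.

We recall what is known. Without delay, the sufficiency of the invasion criterion was established by Schreiber, Bena\"im, and Atchad\'e \cite{SBA}, Bena\"im \cite{Ben}, and Hening and Nguyen \cite{HN}. Invasion rates generically decide the outcome for up to three species \cite{HNS}. Explicit conditions are available for food chains \cite{HNchain} and for Volterra--Lyapunov stable interactions \cite{RO}. The theory was carried over to functional equations in \cite{NNY1,NNY2}. F\"oldes and Stacy \cite{FS} have since given a general persistence criterion in infinite dimensions, based on average Lyapunov functions, and van den Bosch and Stavroulakis \cite{BS} have studied persistence in probability for delay equations with multiplicative noise. Without noise, discrete delays do not affect the uniform persistence of \eqref{pp} \cite{WM}, and short delays do not affect the global stability of its equilibrium \cite{He}.

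These results suggest that \eqref{pp} is persistent whenever $\lambda>0$. The theory of \cite{NNY1} does not apply, however. Its dissipativity condition requires a negative feedback that acts instantaneously, and it already fails for Hutchinson's equation. One might regard this restriction as technical. We prove that it is not.

Suppose that $\lambda>0$ and that $\nu$ is uniform on $[0,T]$. Then \eqref{pp} is persistent if
\[
T<\frac{2b_{11}}{c\,\sigma_1^2},
\]
and it is not persistent if the inequality is reversed. If $\nu$ is a point mass at a positive lag, then \eqref{pp} is never persistent, however small the delays and the noise are. In the nonpersistent cases the predator is rare nearly all of the time, yet almost surely neither species goes extinct.

These statements are instances of a theorem for food webs with $n$ species. We attach to each web an \emph{outbreak exponent} $\kappa\in[0,\infty]$. The invasion criterion implies persistence when $\kappa>1$, and persistence is impossible when $\kappa<1$.

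The mechanism can be described informally as follows. Let the memory kernel of the prey have density $\beta$ at lag zero. A short favorable spell lets the prey grow before its own feedback arrives. The probability that its time integral over the spell reaches $L$ is about $\exp(-2\beta L/\sigma_1^2)$. The predator is then multiplied by $e^{cL}$. It drives the logarithm of the prey down by an amount of order $e^{cL}$, and recovery takes a time of the same order. The mean recovery time is thus finite when $c<2\beta/\sigma_1^2$ and infinite when $c>2\beta/\sigma_1^2$. That violent crashes can defeat invasion arguments was observed for discrete-time models by Chesson \cite{Che}; see also \cite{HNC}. To our knowledge, neither their occurrence in delayed Lotka--Volterra systems nor the threshold has been identified before.

The main difficulty is to find the exact constant $2\beta/\sigma_1^2$, since equations with delayed negative feedback have no comparison principle. For the upper bound we use a Lyapunov functional that divides the present density by a weighted integral of its past. For the lower bound we construct an explicit optimal outbreak and apply the variational formula of Bou\'e and Dupuis \cite{BD}. Pathwise estimates then carry both bounds up the food web without loss in the constants. The passage from moment bounds to persistence follows the occupation measure argument of \cite{SBA}.

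Section \ref{sec:res} formulates the model and states the results. Section \ref{sec:key} contains pathwise estimates and basic facts on invariant measures. Persistence is proved in Section \ref{sec:per} and its failure in Section \ref{sec:out}. Section \ref{sec:app} treats competitive, predator-prey, food chain, and consumer-resource models.

\section{Main Results}\label{sec:res}

We begin with a list of notation.
\begin{tabbing}
\hspace*{0.8in}\=\kill
$r$\> a positive number that bounds all delays\\
$\C_+$\> continuous functions $\varphi:[-r,0]\to[0,\infty)^n$, with the supremum norm $\|\cdot\|$\\
$\X_t$\> the segment $s\mapsto \X(t+s)$, $s\in[-r,0]$\\
$\C_+^{I,\circ}$\> those $\varphi\in\C_+$ with $\varphi_i>0$ on $[-r,0]$ for $i\in I$ and $\varphi_i\equiv0$ for $i\notin I$\\
$\C_+^\circ$\> the set $\C_+^{I,\circ}$ with $I=\{1,\dots,n\}$\\
$\partial\C_+$\> those $\varphi\in\C_+$ with $\varphi_i\equiv0$ for some $i$\\
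$\PP_\phi,\E_\phi$\> probability and expectation when $\X_0=\phi$\\
$|\mu|$\> the total mass of a measure $\mu$\\
$C$\> a finite constant that may change from line to line
\end{tabbing}

Consider \eqref{kol} with independent standard Brownian motions $B_i$, constants $\sigma_i>0$, and
\begin{equation}\label{f}
f_i(\varphi)=a_i(\varphi)+\sum_{j=1}^nc_{ij}\,\varphi_j(-\tau_{ij})-\sum_{j=1}^n\int_{[0,r]}\varphi_j(-s)\,\mu_{ij}(ds).
\end{equation}
Here $a_i:\C_+\to\R$ is bounded and is Lipschitz on bounded sets, $c_{ij}\ge0$, $\tau_{ij}\in[0,r]$, and the $\mu_{ij}$ are finite nonnegative measures. Constant $a_i$ give Lotka--Volterra systems. We denote the two sums in \eqref{f}, evaluated at $\X_t$, by $J_i(t)$ and $H_i(t)$. They are the food intake of species $i$ and the harm that it suffers, and
\[
f_i(\X_t)=a_i(\X_t)+J_i(t)-H_i(t).
\]

Write $j\to i$ if $c_{ij}>0$, that is, if $i$ feeds on $j$. Write $j\prec i$ if a directed path of positive length leads from $j$ to $i$, and $j\preceq i$ if $j\prec i$ or $j=i$. A species with no prey is a \emph{producer}, and the others are \emph{consumers}. Put
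\[
b_i=\mu_{ii}(\{0\}).
\]
Species $i$ is \emph{prompt} if $b_i>0$ and \emph{slow} if $b_i=0$.

An \emph{outbreak chain} is a path $i_0\to i_1\to\dots\to i_l$, $l\ge1$, whose two ends are slow and whose other species are prompt. Its \emph{gain} is
\begin{equation}\label{gain}
G=c_{i_li_{l-1}}\prod_{m=1}^{l-1}\frac{c_{i_mi_{m-1}}}{b_{i_m}}.
\end{equation}
The following assumption is in force throughout the paper.

\begin{asp}\label{a1}{\rm\ 
\begin{itemize}
\item[(1)] The relation $\to$ has no directed cycle, and at most one directed path joins any two species.
\item[(2)] $\mu_{ii}\ne0$ for every $i$.
\item[(3)] There is $\ell\in(0,r]$ such that $\mu_{ii}((0,\ell])=0$ for every consumer $i$.
\item[(4)] If an outbreak chain starts at a producer $k$, then $\mu_{kk}$ has a density $h_k$ on $[0,\ell]$, and $\beta_k=\lim_{s\downarrow0}h_k(s)$ exists in $[0,\infty]$.
\end{itemize}}
\end{asp}

For a slow consumer $k$ we put $h_k=0$ and $\beta_k=0$, in agreement with (3). The \emph{outbreak exponent} is
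\begin{equation}\label{kappa}
\kappa=\min\frac{2\beta_{i_0}}{\sigma_{i_0}^2\,G},
\end{equation}
where the minimum is over all outbreak chains. If there is none, $\kappa=\infty$.

The next assumption says that the harmful effects of an outbreak do not overtake the outbreak itself. It is used only to prove that persistence fails.

\begin{asp}\label{a2}{\rm\ 
\begin{itemize}
\item[(1)] $\tau_{ij}>0$ whenever $j\to i$.
\item[(2)] If $j\neq i$ and $\mu_{ij}\ne0$, then either $i\prec j$, or no species $k$ satisfies both $k\preceq i$ and $k\preceq j$.
\end{itemize}}
\end{asp}

\begin{rem}
No species needs instantaneous self-limitation, and no delay or coefficient needs to be small. Part (3) of Assumption \ref{a1} allows any finite sum of discrete delays, including the delay zero. Part (4) allows discrete delays, for which $\beta_k=0$, as well as distributed ones. Assumption \ref{a2}(2) allows predation and arbitrary competition among producers. Consumers may compete by sharing prey.
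\end{rem}

We use the notions of persistence and extinction from \cite{NNY1}.

\begin{deff}
The process $\X$ is \emph{strongly stochastically persistent}, or \emph{persistent} for short, if for each $\eps>0$ one can choose $R$ so that
\[
\liminf_{t\to\infty}\PP_\phi\{R^{-1}\le X_i(t)\le R\}\ge1-\eps\qquad\text{for all }i\text{ and all }\phi\in\C_+^\circ.
\]
Species $i$ \emph{goes extinct} on the event $\{\lim_{t\to\infty}X_i(t)=0\}$.
\end{deff}

For an invariant probability measure $\pi$ of the segment process, define the invasion rates
\[
\lambda_i(\pi)=\int f_i\,d\pi-\frac{\sigma_i^2}{2}.
\]
They are finite by Lemma \ref{lm:mean}. The invasion criterion of \cite{SBA,HN,NNY1} reads as follows.

\begin{asp}\label{a3}{\rm
Every invariant probability measure $\pi$ on $\partial\C_+$ satisfies $\max_i\lambda_i(\pi)>0$.}
\end{asp}

\begin{thm}\label{thm1}
Let Assumptions {\rm\ref{a1}} and {\rm\ref{a3}} hold, and let $\kappa>1$. Then $\X$ is persistent. It has a unique invariant probability measure $\pi^*$ on $\C_+^\circ$, and the law of $\X_t$ converges to $\pi^*$ in total variation for every $\phi\in\C_+^\circ$. Moreover, $\int\|\varphi\|^p\,\pi^*(d\varphi)<\infty$ for $0<p<\kappa$.
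\end{thm}

\begin{thm}\label{thm2}
Let Assumptions {\rm\ref{a1}} and {\rm\ref{a2}} hold.
\begin{itemize}
\item[\rm(i)] If $p>\kappa$, there are a species $i$ and a time $t^*$ such that $\E_\phi X_i(t^*)^p=\infty$ for all $\phi\in\C_+^\circ$. Hence every invariant probability measure on $\C_+^\circ$ has an infinite moment of order $p$.
\item[\rm(ii)] If $\kappa<1$, there is no invariant probability measure on $\C_+^\circ$, and $\X$ is not persistent. In fact,
\begin{equation}\label{rare}
\lim_{t\to\infty}\frac1t\int_0^t\PP_\phi\Big\{\min_iX_i(s)\ge\eps\Big\}\,ds=0\qquad\text{for all }\eps>0,\ \phi\in\C_+^\circ.
\end{equation}
\end{itemize}
\end{thm}

When the $a_i$ are constant, put $\tilde a_i=a_i-\sigma_i^2/2$ and $A_{ij}=c_{ij}-|\mu_{ij}|$. The matrix $A$ is \emph{Volterra--Lyapunov stable} if there are $w_i>0$ with $\sum_{i,j}w_ix_iA_{ij}x_j<0$ for all $x\ne0$. In that case $A$ is invertible, and we set $x^*=-A^{-1}\tilde a$.

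\begin{thm}\label{thm3}
Let Assumptions {\rm\ref{a1}} and {\rm\ref{a2}} hold. Suppose that the $a_i$ are constant, that $A$ is Volterra--Lyapunov stable, and that $\kappa\ne1$. Then $\X$ is persistent if and only if
\[
x_i^*>0\ \text{ for all }i\qquad\text{and}\qquad\kappa>1.
\]
\end{thm}

\begin{rem}
The vector $x^*$ depends only on the total masses of the kernels, so it is the same as in the model without delay. All the influence of memory on persistence is contained in $\kappa$. If all delays are discrete, then $\kappa$ is $0$ or $\infty$, and Theorem \ref{thm3} excludes no case.
\end{rem}

\section{Preliminaries and Key Technical Results}\label{sec:key}

\subsection{Existence, positivity, and pathwise estimates}

By It\^o's formula, \eqref{kol} with $\X_0=\phi$ is equivalent to
\begin{equation}\label{int}
X_i(t)=\phi_i(0)\exp\Big\{\int_0^t\Big(f_i(\X_s)-\frac{\sigma_i^2}2\Big)ds+\sigma_iB_i(t)\Big\}.
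\end{equation}
This equation makes sense for every continuous path $B$ with $B(0)=0$. Put $\bar a=\max_i(\sup|a_i|+\sigma_i^2/2)$ and
\[
g_i(u,v)=\exp\Big\{\bar a(v-u)+\int_u^vJ_i(s)\,ds+\sigma_i\big(B_i(v)-B_i(u)\big)\Big\}.
\]
Every solution satisfies
\begin{equation}\label{up}
X_i(v)\le X_i(u)\,g_i(u,v)\exp\Big\{-\int_u^vH_i(s)\,ds\Big\},\qquad0\le u\le v.
\end{equation}

\begin{lm}\label{lm:ex}
For every $\phi\in\C_+$ and every continuous path $B$ with $B(0)=0$, equation \eqref{int} has a unique global solution, which depends continuously on $(\phi,B)$. For Brownian $B$, the segment process is a Feller Markov process on $\C_+$. If $I=\{i:\phi_i(0)>0\}$, then $\X_t\in\C_+^{I,\circ}$ for $t\ge r$.
\end{lm}

\begin{proof}
The $f_i$ are Lipschitz on bounded sets, so the contraction principle gives a unique local solution. By \eqref{up}, $X_i(t)\le\phi_i(0)g_i(0,t)$, and $g_i$ involves only $B_i$ and the prey of $i$. Induction along $\prec$ therefore bounds the solution on bounded time intervals, uniformly for bounded $(\phi,B)$. Hence the solution is global, and Gronwall's inequality gives continuous dependence. Uniqueness gives the Markov property, and continuity in $\phi$ gives the Feller property. The last assertion is read off from \eqref{int}.
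\end{proof}

Fix a time $t$. For $0<T\le t$ define
\[
S_i(T)=\max_{[t-T,t]}X_i,\qquad M_i(T)=\int_{t-T}^tX_i(s)\,ds,\qquad
\Omega(T)=1+\max_j\max_{u,v\in[t-T,t]}|B_j(u)-B_j(v)|.
\]
All three are nondecreasing in $T$. The law of $\Omega(T)$ does not depend on $t$, and $\E e^{q\Omega(T)}<\infty$ for all $q$. The first estimate below is a stochastic form of Wright's bound for Hutchinson's equation \cite{Wri}.

\begin{lm}\label{lm:path}
Let $T>0$, $T'=T+2r+1$, and $t\ge T'$. There is a constant $C$, independent of $t$ and $\phi$, such that every species $i$ satisfies
\begin{equation}\label{pa}
S_i(T)\le\exp\Big\{C\Omega(T')+\sum_jc_{ij}M_j(T')\Big\},
\end{equation}
and every prompt species $i$ satisfies
\begin{align}
S_i(T)&\le e^{C\Omega(T')}\Big(1+\sum_{j\to i}S_j(T')\Big),\label{pb}\\
b_iM_i(T)&\le C\Omega(T')+\ln\big(1+S_i(T)\big)+\sum_jc_{ij}M_j(T').\label{pc}
\end{align}
\end{lm}

\begin{proof}
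We may assume that $\phi_i(0)>0$. Fix $v\in[t-T,t]$ and put $N(u)=X_i(u)g_i(u,v)$ for $u\le v$. Then $N(v)=X_i(v)$. By \eqref{int}, $N$ is continuously differentiable and $N'\le-H_iN$, that is,
\begin{equation}\label{N}
(1/N)'\ge H_i/N.
\end{equation}

Let $\Gamma$ be the maximum of $g_i(w,v)$ over $w\in[v-r-1,v]$. For $u\in[v-1,v]$ and $s\in[0,r]$, inequality \eqref{up} gives
\[
X_i(u-s)\ge\frac{N(u)}{g_i(u-s,v)}\ge\frac{N(u)}\Gamma.
\]
Hence $H_i(u)\ge|\mu_{ii}|N(u)/\Gamma$. Integrating \eqref{N} over $[v-1,v]$ yields $X_i(v)\le\Gamma/|\mu_{ii}|$. Since $\int_{v-r-1}^vJ_i\le\sum_jc_{ij}M_j(T')$, this proves \eqref{pa}.

Now let $i$ be prompt, and put $\delta=1/(1+\max_{[v-1,v]}J_i)$. For $u\in[v-\delta,v]$ we have $g_i(u,v)\le e^{C\Omega(T')}$, and so
\[
H_i(u)\ge b_iX_i(u)\ge b_ie^{-C\Omega(T')}N(u).
\]
Integrating \eqref{N} over $[v-\delta,v]$ gives \eqref{pb}.

Finally, put $Z(u)=\int_{t-T}^uX_i$. By \eqref{up} and $H_i\ge b_iX_i$,
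\[
(e^{b_iZ})'(u)=b_iX_i(u)e^{b_iZ(u)}\le b_iX_i(t-T)\,g_i(t-T,u).
\]
Integrating over $[t-T,t]$ and taking logarithms gives \eqref{pc}.
\end{proof}

\subsection{Tightness and invariant measures}

\begin{lm}\label{lm:tight}
For every sufficiently large $T_*$ and every $\phi\in\C_+$, the laws of $\X_t$, $t\ge T_*$, are tight in $\C_+$. As $t\to\infty$, every weak limit point of the occupation measures
\[
\Pi_t(\cdot)=\frac1t\int_{T_*}^{T_*+t}\PP_\phi\{\X_s\in\cdot\}\,ds
\]
is an invariant probability measure.
\end{lm}

\begin{proof}
Use \eqref{pa}, the bound $M_j(T)\le TS_j(T)$, and induction along $\prec$. For $T_*\ge2r+n(2r+1)$ we obtain a deterministic increasing function $\Psi$ such that $\max_iS_i(2r)\le\Psi(\Omega(T_*))$ whenever $t\ge T_*$. This bounds $\X$ and $f_i(\X_\cdot)$ on $[t-r,t]$. By \eqref{int}, the modulus of continuity of $\X_t$ is then controlled by $\Omega(T_*)$ and the modulus of continuity of $B$ on $[t-r,t]$. Their laws do not depend on $t$, so the Arzel\`a--Ascoli theorem gives tightness. The last assertion is the Krylov--Bogoliubov theorem for Feller processes.
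\end{proof}

By Lemma \ref{lm:ex}, every invariant probability measure is a finite convex combination of invariant probability measures carried by the sets $\C_+^{I,\circ}$. Put $m_i(\pi)=\int\varphi_i(0)\,\pi(d\varphi)$. By stationarity, $\int\varphi_i(-s)\,\pi(d\varphi)=m_i(\pi)$ for all $s\in[0,r]$.

\begin{lm}\label{lm:mean}
Let $\pi$ be an invariant probability measure on $\C_+^{I,\circ}$. Then $m_i(\pi)<\infty$ for all $i$, and $\lambda_i(\pi)=0$ for $i\in I$.
\end{lm}

\begin{proof}
If $\xi$ and $\xi'$ are real random variables with the same law, then
\begin{equation}\label{cob}
\E(\xi'-\xi)^+=\E(\xi'-\xi)^-\in[0,\infty].
\end{equation}
Indeed, this holds for their truncations to $[-K,K]$, and monotone convergence applies as $K\to\infty$.

Consider the stationary solution with law $\pi$. We have $m_i(\pi)=0$ for $i\notin I$. Let $i\in I$, and assume inductively that $m_j(\pi)<\infty$ for all $j\prec i$. In the identity
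\[
\ln X_i(1)-\ln X_i(0)=\int_0^1\Big(a_i(\X_s)-\frac{\sigma_i^2}2+J_i(s)\Big)ds+\sigma_iB_i(1)-\int_0^1H_i(s)\,ds,
\]
all terms on the right except possibly the last are integrable, and the last is nonpositive. By \eqref{cob}, the left side is integrable with mean zero. Therefore $|\mu_{ii}|\,m_i(\pi)\le\E H_i(0)<\infty$. This completes the induction. Taking expectations in the identity gives $\lambda_i(\pi)=0$.
\end{proof}

\begin{lm}\label{lm:alt}
If there is an invariant probability measure $\pi^*$ on $\C_+^\circ$, then it is unique, the law of $\X_t$ converges to it in total variation for every $\phi\in\C_+^\circ$, and $\X$ is persistent. If there is none, then \eqref{rare} holds and $\X$ is not persistent.
\end{lm}

\begin{proof}
Let $\phi\in\C_+^\circ$. The process $(\ln X_i)_i$ has constant nondegenerate noise, and its drift is bounded until it leaves a given ball. By Girsanov's theorem, its law on $[0,2r]$ is equivalent to that of $(\ln\phi_i(0)+\sigma_iB_i)_i$ when both are stopped on leaving the ball. Neither process explodes, so the unstopped laws are equivalent as well. The null sets for the restriction of the second process to $[r,2r]$ do not depend on $\phi$. Hence the measures $\PP_\phi\{\X_{2r}\in\cdot\}$, $\phi\in\C_+^\circ$, are mutually equivalent.

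Doob's theorem \cite{KS} states that a Markov chain with mutually equivalent transition probabilities has at most one invariant probability measure, and converges to it in total variation from every starting point if it exists. We apply it to $(\X_{2rk})_{k\ge0}$. The distance to $\pi^*$ is nonincreasing in $t$, so convergence holds in continuous time. Persistence follows.

If there is no invariant probability measure on $\C_+^\circ$, all limit points of $\Pi_t$ are carried by $\partial\C_+$. The closed set $\{\varphi:\min_i\varphi_i(0)\ge\eps\}$ does not meet $\partial\C_+$. Tightness and the portmanteau theorem give \eqref{rare}, which is incompatible with persistence.
\end{proof}

\section{Persistence}\label{sec:per}

In this section we prove Theorem \ref{thm1}. The essential step is an exponential moment bound, with the optimal constant, for the time integral of a slow producer.

\begin{lm}\label{lm:exp}
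Let $\mathcal K$ be a set of producers at which outbreak chains start, and let $0<\theta_k<2\beta_k/\sigma_k^2$ for $k\in\mathcal K$. Then for all $T>0$ and $\phi\in\C_+$,
\[
\sup_{t\ge T}\E_\phi\exp\Big\{\sum_{k\in\mathcal K}\theta_k\int_{t-T}^tX_k(s)\,ds\Big\}<\infty.
\]
\end{lm}

\begin{proof}
Fix $k\in\mathcal K$. Choose $0<\alpha<2/\sigma_k^2$ and $0<\beta<\beta_k$ with $\alpha\beta>\theta_k$. Choose $s_0\in(0,\ell]$ with $h_k\ge\beta$ on $(0,s_0]$. Then choose $K>0$ so large that $\beta'=\beta-1/(s_0K)$ satisfies $\alpha\beta'\ge\theta_k$. Define
\[
Q(t)=\int_0^{s_0}X_k(t-s)\,ds,\qquad Z(t)=\int_0^{s_0}\Big(1-\frac s{s_0}\Big)X_k(t-s)\,ds,\qquad U_k(t)=\frac{\alpha X_k(t)}{K+Z(t)}.
\]
Then $0\le Z\le Q$ and $Z'=X_k-Q/s_0$. Since $k$ is a producer, $f_k(\X_t)\le\bar a-\beta Q(t)$. It\^o's formula gives $dU_k=D_k\,dt+\sigma_kU_k\,dB_k$ with
\[
D_k=U_k\Big(f_k(\X_t)-\frac{X_k}{K+Z}+\frac{Q}{s_0(K+Z)}\Big)\le\bar aU_k-\frac{U_k^2}{\alpha}-\beta'U_kQ.
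\]
Moreover, $U_kQ\ge U_kZ=\alpha X_k-KU_k$. Consequently,
\begin{equation}\label{drift}
D_k+\frac{\sigma_k^2}2U_k^2\le-\theta_kX_k+(\bar a+\beta'K)U_k-\Big(\frac1\alpha-\frac{\sigma_k^2}2\Big)U_k^2\le-\theta_kX_k-U_k+C,
\end{equation}
where the last step uses $1/\alpha>\sigma_k^2/2$.

Put $U=\sum_{k\in\mathcal K}U_k$. The $B_k$ are independent, so \eqref{drift} shows that for some constant $C_1$ the drift of $e^U$ is at most
\[
e^U\Big(C_1-U-\sum_k\theta_kX_k\Big).
\]
We use this in two ways. First, $e^u(C_1-u)\le e^{C_1}-e^u$ for all $u$. Localization and Fatou's lemma therefore give
\[
\E_\phi e^{U(s)}\le e^{U(0)}+e^{C_1}\qquad\text{for all }s\ge0.
\]
Second, for fixed $s$ the process
\[
\exp\Big\{U(t)+\sum_k\theta_k\int_s^tX_k(u)\,du-C_1(t-s)\Big\},\qquad t\ge s,
\]
is a nonnegative local supermartingale with integrable initial value, and hence a supermartingale. Taking $s=t-T$ and using $U\ge0$, we see that the expectation in the lemma is at most $e^{C_1T}(e^{U(0)}+e^{C_1})$.
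\end{proof}

\begin{rem}
The ratio $U_k$ is suggested by the exponential kernel. If $dX=X(a-\beta Z)dt+\sigma X\,dB$ and $Z'=X-\gamma Z$, then the pair $(X/Z,Z)$ solves a stochastic Lotka--Volterra system without delay. The ratio of a geometric Brownian motion to its time integral also plays a central role in the work of Matsumoto and Yor \cite{MY}.
\end{rem}

\begin{prop}\label{pr:mom}
Suppose that $\kappa>0$. For every sufficiently large $T_*$,
\[
\sup_{t\ge T_*}\E_\phi\|\X_t\|^p<\infty\qquad\text{for all }\phi\in\C_+\text{ and }0<p<\kappa.
\]
\end{prop}

\begin{proof}
Since $\kappa>0$, no outbreak chain starts at a consumer. Hence there is no pair $j\prec i$ of slow consumers. Call a species $u$ \emph{light} if no slow consumer $j$ satisfies $j\preceq u$. Producers are light, light consumers are prompt, and all prey of a slow consumer are light.

We apply Lemma \ref{lm:path} a finite number of times. Below, $T'$ denotes a window length that may increase at each application but depends only on $T$, $n$, and $r$. We take $t\ge T'$.

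Use \eqref{pa} for producers and \eqref{pb} for light consumers. Induction along $\prec$ gives
\begin{equation}\label{l1}
\ln\big(1+S_u(T)\big)\le C\Omega(T')\qquad\text{for light }u.
\end{equation}
Insert this in \eqref{pc}. A second induction gives
\begin{equation}\label{l2}
M_u(T)\le C\Omega(T')+\sum_k\gamma_{uk}M_k(T')\qquad\text{for light }u.
\end{equation}
Here $k$ runs over the slow producers with $k\preceq u$, and $\gamma_{uk}$ is the product of $c_{jj'}/b_j$ over the links $j'\to j$ of the path from $k$ to $u$, with $\gamma_{kk}=1$.

Let $i$ be a slow consumer. For each slow producer $k\prec i$, the unique path from $k$ to $i$ is an outbreak chain. Denote its gain by $G_{ik}$. By \eqref{pa}, \eqref{l2}, and \eqref{gain},
\[
S_i(T)\le\exp\Big\{C\Omega(T')+\sum_kG_{ik}M_k(T')\Big\}.
\]
All remaining species are prompt consumers, to which \eqref{pb} applies. A final induction, ending with $T=r$, yields a number $T'$ such that
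\[
\|\X_t\|\le e^{C\Omega(T')}\Big(1+\sum_i\exp\Big\{\sum_kG_{ik}M_k(T')\Big\}\Big),\qquad t\ge T',
\]
where $i$ runs over the slow consumers.

Choose $p'\in(p,\kappa)$. By \eqref{kappa}, $p'G_{ik}<2\beta_k/\sigma_k^2$. For each $i$, Lemma \ref{lm:exp} bounds $\E_\phi\exp\{p'\sum_kG_{ik}M_k(T')\}$ uniformly in $t\geq T'$. Since $\Omega(T')$ has all exponential moments, H\"older's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $\phi\in\C_+^\circ$ and $p\in(1,\kappa)$. Take $T_*$ large enough for both Lemma \ref{lm:tight} and Proposition \ref{pr:mom}, and let $\pi$ be the weak limit of $\Pi_{t_m}$ along some sequence $t_m\to\infty$. The function $f_i$ is continuous and $|f_i(\varphi)|\le C(1+\|\varphi\|)$. By Proposition \ref{pr:mom} it is uniformly integrable with respect to the $\Pi_{t_m}$. Hence
\[
\lambda_i(\pi)=\lim_{m\to\infty}\E_\phi\xi_m,\qquad\xi_m=\frac1{t_m}\int_{T_*}^{T_*+t_m}\Big(f_i(\X_s)-\frac{\sigma_i^2}2\Big)ds,
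\]
and the sequence $(\xi_m)$ is bounded in $L^p$. By \eqref{int},
\[
t_m\xi_m=\ln X_i(T_*+t_m)-\ln X_i(T_*)-\sigma_i\big(B_i(T_*+t_m)-B_i(T_*)\big).
\]
The variables $X_i(T_*+t_m)$ are tight, so $\xi_m^+\to0$ in probability, and therefore in $L^1$. Thus $\lambda_i(\pi)\le0$ for every $i$.

If $\pi$ were carried by $\partial\C_+$, this would contradict Assumption \ref{a3}. Hence $\pi(\C_+^\circ)>0$, and the normalized restriction of $\pi$ to $\C_+^\circ$ is an invariant probability measure $\pi^*$. Lemma \ref{lm:alt} gives uniqueness, convergence, and persistence. The moment bound follows from the convergence, Proposition \ref{pr:mom}, and Fatou's lemma.
\end{proof}

\section{Outbreaks and the Loss of Persistence}\label{sec:out}

In this section we prove Theorems \ref{thm2} and \ref{thm3}, and Assumption \ref{a2} is in force. Fix an outbreak chain $k=i_0\to\dots\to i_l$ with $\beta_k<\infty$. Fix also $\phi\in\C_+^\circ$ and continuous paths $B_j$ for all $j\ne k$. The constants $C$ may depend on these data, but \emph{not on the path $B_k$}. We write $\E'$ for the expectation with respect to $B_k$ alone.

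Let $\rho>0$ be the minimum of $\ell$ and of all $\tau_{ij}$ with $j\to i$. For $k\preceq j$, let $t_j$ be the sum of the feeding delays along the path from $k$ to $j$, so that $t_k=0$. This is the time at which an outbreak of $k$ reaches $j$. For all other species put $t_j=\rho+\max_{k\preceq u}t_u$.

\begin{lm}\label{lm:cause}
For every continuous path $B_k$,
\begin{align}
\Big|f_k(\X_t)+\int_0^th_k(s)X_k(t-s)\,ds\Big|&\le C,&&0\le t\le\rho,\label{c1}\\
H_u(t)&\le C+b_uX_u(t),&&0\le t\le t_u+\rho,\quad u\in\{i_1,\dots,i_l\}.\label{c2}
\end{align}
\end{lm}

\begin{proof}
We claim that $X_j\le C$ on $[-r,t_j]$ for every $j$. For $j=k$ this concerns only the initial segment. Let $j\ne k$ and $j'\to j$. If $k\preceq j'$, then $t_j=t_{j'}+\tau_{jj'}$, because paths are unique. Otherwise $t_{j'}\ge t_j$. In both cases $t-\tau_{jj'}\le t_{j'}$ for $t\le t_j$. By induction along $\prec$, the intake $J_j$ is bounded on $[0,t_j]$. The bound $X_j(t)\le\phi_j(0)g_j(0,t)$ does not involve $B_k$ directly, so the claim follows.

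Let $u$ belong to the chain, and let $j\ne u$ satisfy $\mu_{uj}\ne0$. If $k\preceq j$, Assumption \ref{a2}(2) gives $u\prec j$, and so $t_j\ge t_u+\rho$. If not, the same inequality holds by definition. By the claim, the harm that other species do to $u$ is bounded on $[0,t_u+\rho]$.

For $u\ne k$, the part of $\mu_{uu}$ outside $\{0\}$ is carried by $(\ell,r]$. For $t\le t_u+\rho$ it involves only values of $X_u$ before time $t_u$. This proves \eqref{c2}.

For $u=k$, the intake $J_k$ is bounded on $[0,\rho]$, since no prey $j$ of $k$ satisfies $k\preceq j$. The part of $\mu_{kk}$ on $(t,r]$ involves only $\phi$. This proves \eqref{c1}.
\end{proof}

We next show that the constant in Lemma \ref{lm:exp} cannot be improved. We use the following result of Bou\'e and Dupuis \cite{BD}. Let $W$ be a standard Brownian motion on $[0,\delta]$, let $F$ be a bounded Borel functional of the path, and let $v$ be progressively measurable for the filtration of $W$, with $\E\int_0^\delta v^2dt<\infty$. Then
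\begin{equation}\label{BD}
\ln\E e^{F(W)}\ge\E F\Big(W+\int_0^\cdot v\,dt\Big)-\frac12\E\int_0^\delta v^2\,dt.
\end{equation}
By monotone convergence, \eqref{BD} also holds for every Borel $F\ge0$.

\begin{lm}\label{lm:burst}
If $0<\delta\le\rho$ and $\theta>2\beta_k/\sigma_k^2$, then
\[
\E'\exp\Big\{\theta\int_0^\delta X_k(t)\,dt\Big\}=\infty.
\]
\end{lm}

\begin{proof}
Write $\sigma=\sigma_k$, $\beta=\beta_k$, and $h=h_k$. Fix $\gamma>\beta$ and $\eta\in(0,1)$.

\emph{Step 1: the shape of the outbreak.} For large $L$, let $z_0\in(0,1)$ solve $\gamma z_0^2\ln(L/z_0)=\phi_k(0)$. As $L\to\infty$, we have $z_0\to0$ and $z_0^2\ln L\to\phi_k(0)/\gamma$. In particular, $z_0\ln L\to\infty$. Let $z$ solve
\[
z'=\gamma z^2\ln(L/z),\qquad z(0)=z_0,
\]
and let $s_L$ be the time at which $z$ reaches $(1-\eta)L$. Then $z'(0)=\phi_k(0)$ and
\begin{equation}\label{z2}
\frac{z''}{z'}=\frac{2z'}z-\gamma z.
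\end{equation}
On $[0,s_L]$ we have $\ln(L/z)\ge\eta$. Use $z$ as the variable of integration. Splitting the range at $\sqrt L$ gives
\[
s_L=\int_{z_0}^{(1-\eta)L}\frac{dz}{\gamma z^2\ln(L/z)}\le\frac2{\gamma z_0\ln L}+\frac1{\gamma\eta\sqrt L}\longrightarrow0,
\]
so we may assume that $s_L\le\delta$. In the same way,
\begin{equation}\label{z3}
\int_0^{s_L}\Big(\frac{z'}z\Big)^2dt\le\gamma\int_0^L\ln\frac Lz\,dz=\gamma L,\qquad\int_0^{s_L}z^2\,dt\le\frac L{\gamma\eta}.
\end{equation}

\emph{Step 2: the control.} Let $W$ be a standard Brownian motion. On $[0,s_L]$ prescribe
\[
X_k(t)=z'(t)e^{\sigma W(t)},
\]
and solve \eqref{int} for the other species, as in Lemma \ref{lm:ex}. Define
\[
\sigma v(t)=\frac{z''(t)}{z'(t)}-f_k(\X_t)+\frac{\sigma^2}2\quad\text{for }t\le s_L,\qquad v(t)=0\quad\text{for }t>s_L.
\]
The process $v$ is progressively measurable. On $[0,s_L]$, the process $\X$ just constructed is the solution of \eqref{int} driven by $B_k=W+\int_0^\cdot v\,dt$. In particular, \eqref{c1} applies to it. Put
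\[
\zeta_L=\sup\big\{|h(s)e^{\sigma W(t)}-\beta|:\ 0<s\le s_L,\ 0\le t\le s_L\big\}.
\]
Then $\zeta_L\to0$ in $L^2$, and
\[
\Big|\int_0^th(s)X_k(t-s)\,ds-\beta\big(z(t)-z_0\big)\Big|\le\zeta_Lz(t),\qquad t\le s_L.
\]
Combining this with \eqref{c1} and \eqref{z2}, we obtain
\[
\sigma|v|\le\frac{2z'}z+(\gamma-\beta+\zeta_L)z+C\qquad\text{on }[0,s_L].
\]
By Minkowski's inequality and \eqref{z3},
\begin{equation}\label{cost}
\sigma\Big(\E\int_0^\delta v^2dt\Big)^{1/2}\le\sqrt L\Big(2\sqrt\gamma+\frac{\gamma-\beta}{\sqrt{\gamma\eta}}+o(1)\Big).
\end{equation}

\emph{Step 3: conclusion.} Since $\E e^{\sigma W(t)}\ge1$, the controlled solution satisfies $\E\int_0^\delta X_k\,dt\ge(1-\eta)L-1$. By \eqref{BD} and \eqref{cost},
\[
\ln\E'\exp\Big\{\theta\int_0^\delta X_k\,dt\Big\}\ge L\Big[\theta(1-\eta)-\frac1{2\sigma^2}\Big(2\sqrt\gamma+\frac{\gamma-\beta}{\sqrt{\gamma\eta}}\Big)^2-o(1)\Big].
\]
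We have $(\gamma-\beta)/\sqrt\gamma\le\sqrt{\gamma-\beta}$. Hence, as $\gamma\downarrow\beta$, the first two terms in the bracket tend to $\theta(1-\eta)-2\beta/\sigma^2$. Choose first $\eta$ and then $\gamma$ so that their sum is positive. Letting $L\to\infty$ proves the lemma.
\end{proof}

It remains to follow the outbreak up the chain.

\begin{prop}\label{pr:prop}
Let $G$ be the gain of the chain, and put $\delta=\rho/l$ and $t^*=t_{i_l}+\rho$. For every continuous path $B_k$,
\[
\ln X_{i_l}(t^*)\ge G\int_0^\delta X_k(t)\,dt-C.
\]
\end{prop}

\begin{proof}
Put $Z_m(t)=\int_0^tX_{i_m}(s)\,ds$, $c_m=c_{i_mi_{m-1}}$, and $\tau_m=\tau_{i_mi_{m-1}}$. For $1\le m\le l$, \eqref{int} and \eqref{c2} give
\begin{equation}\label{low}
\ln X_{i_m}(t)\ge c_mZ_{m-1}(t-\tau_m)-b_{i_m}Z_m(t)-C,\qquad t_{i_m}\le t\le t_{i_m}+\rho.
\end{equation}
For $0\le m<l$ define $y_m=Z_m\big(t_{i_m}+(m+1)\delta\big)$. Thus $y_0=\int_0^\delta X_k\,dt$.

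Let $1\le m<l$ and $t_{i_m}+m\delta\le t\le t_{i_m}+(m+1)\delta$. Then $Z_{m-1}(t-\tau_m)\ge y_{m-1}$, so \eqref{low} implies
\[
\frac d{dt}e^{b_{i_m}Z_m(t)}=b_{i_m}X_{i_m}(t)\,e^{b_{i_m}Z_m(t)}\ge b_{i_m}e^{c_my_{m-1}-C}.
\]
Integrating over this interval gives $b_{i_m}y_m\ge c_my_{m-1}-C$. For $m=l$ we have $b_{i_l}=0$, and \eqref{low} at $t=t^*$ gives $\ln X_{i_l}(t^*)\ge c_ly_{l-1}-C$. Combining these inequalities with \eqref{gain} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $p>\kappa$. Choose an outbreak chain with $pG>2\beta_k/\sigma_k^2$, and put $i=i_l$. By Proposition \ref{pr:prop} and Lemma \ref{lm:burst}, $\E'X_i(t^*)^p=\infty$ for every choice of the paths $B_j$, $j\ne k$. These paths are independent of $B_k$, so Tonelli's theorem gives $\E_\phi X_i(t^*)^p=\infty$. The time $t^*$ does not depend on $\phi$. If $\pi$ is an invariant probability measure on $\C_+^\circ$, then
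\[
\int\varphi_i(0)^p\,\pi(d\varphi)=\int\E_\varphi X_i(t^*)^p\,\pi(d\varphi)=\infty.
\]
This proves (i). If $\kappa<1$, we may take $p=1$, which contradicts Lemma \ref{lm:mean}. Hence no such $\pi$ exists, and (ii) follows from Lemma \ref{lm:alt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
For constant $a_i$, every invariant probability measure satisfies
\[
\lambda(\pi)=\tilde a+Am(\pi)=A\big(m(\pi)-x^*\big).
\]
Suppose that $\X$ is persistent. By Lemma \ref{lm:alt} there is an invariant probability measure $\pi^*$ on $\C_+^\circ$. By Lemma \ref{lm:mean}, $\lambda(\pi^*)=0$, so $x^*=m(\pi^*)$ has positive components. Theorem \ref{thm2} excludes $\kappa<1$.

Conversely, suppose that $x^*$ has positive components and that $\kappa>1$. We verify Assumption \ref{a3} with the classical weights $w_ix_i^*$; see \cite{HS}, and \cite{RO} for stochastic systems without delay. Let $\pi$ be invariant on $\C_+^{I,\circ}$ with $I\ne\{1,\dots,n\}$, and put $m=m(\pi)$. Then $m\ne x^*$, and $m_i\lambda_i(\pi)=0$ for all $i$ by Lemma \ref{lm:mean}. Therefore
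\[
\sum_iw_ix_i^*\lambda_i(\pi)=-\sum_{i,j}w_i(m_i-x_i^*)A_{ij}(m_j-x_j^*)>0.
\]
The left side is affine in $\pi$, so it is positive for every invariant probability measure on $\partial\C_+$. Theorem \ref{thm1} now applies.
\end{proof}

\section{Applications}\label{sec:app}

We now specialize the results to four standard families. In all of them the $a_i$ are constant.

\subsection{Stochastic delay Lotka--Volterra competitive models}

Let all $c_{ij}$ vanish, so that
\[
dX_i(t)=X_i(t)\Big(a_i-\sum_j\int X_j(t-s)\,\mu_{ij}(ds)\Big)dt+\sigma_iX_i(t)\,dB_i(t),\qquad\mu_{ii}\ne0.
\]
There are no outbreak chains, and $\kappa=\infty$. By Theorem \ref{thm1}, the invasion criterion implies persistence for any number of species and arbitrary kernels, and the stationary law has moments of all orders.

For $n=1$, Theorem \ref{thm3} shows that the stochastic Hutchinson equation is persistent if and only if $a_1>\sigma_1^2/2$. For $n=2$, Lemma \ref{lm:mean} shows that an invariant measure carrying species $i$ alone has mean $\tilde a_i/|\mu_{ii}|$. Hence Assumption \ref{a3} holds if
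\[
\tilde a_1,\tilde a_2>0,\qquad\tilde a_1>\tilde a_2\frac{|\mu_{12}|}{|\mu_{22}|},\qquad\tilde a_2>\tilde a_1\frac{|\mu_{21}|}{|\mu_{11}|}.
\]
These are the conditions of \cite[Section 5.1]{NNY1}. Here they are obtained without any instantaneous competition.

\subsection{Stochastic delay Lotka--Volterra predator-prey models}

Consider \eqref{pp}. Suppose that $\nu$ has a density $h$ on a neighborhood of $0$, with a limit $h(0+)\in[0,\infty]$. Both species are slow, and $1\to2$ is the only outbreak chain. Hence
\[
\kappa=\frac{2b_{11}h(0+)}{c\,\sigma_1^2}.
\]

\begin{cor}\label{cor:pp}
Let $\lambda$ be given by \eqref{lam}, and let $\phi\in\C_+^\circ$.
\begin{itemize}
\item[\rm(i)] If $\lambda\le0$, the system is not persistent.
\item[\rm(ii)] If $\lambda>0$ and $\kappa>1$, the system is persistent. The stationary law has finite moments of all orders $p\in(0,\kappa)$, and the predator has infinite moments of all orders $p>\kappa$.
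\item[\rm(iii)] If $\lambda>0$ and $\kappa<1$, then
\[
\lim_{t\to\infty}\frac1t\int_0^t\PP_\phi\{X_2(s)\ge\eps\}\,ds=0\qquad\text{for every }\eps>0.
\]
Nevertheless, almost surely neither species goes extinct.
\end{itemize}
\end{cor}

\begin{proof}
The matrix $A$ is Volterra--Lyapunov stable with $w=(c,b_{12})$. Put $\tilde d=d_2+\sigma_2^2/2$. Then
\[
x_1^*=\frac{b_{22}\tilde a_1+b_{12}\tilde d}{b_{11}b_{22}+b_{12}c},\qquad x_2^*=\frac{b_{11}\lambda}{b_{11}b_{22}+b_{12}c},
\]
and both are positive exactly when $\lambda>0$. The proof of Theorem \ref{thm3} shows that this is necessary for persistence for every value of $\kappa$, and that it implies Assumption \ref{a3}. Parts (i) and (ii) follow, the moment assertions being given by Theorems \ref{thm1} and \ref{thm2}.

In case (iii) there is no invariant probability measure on $\C_+^\circ$. There is none on $\C_+^{\{2\},\circ}$ either, since it would have $\lambda_2<0$, contrary to Lemma \ref{lm:mean}. Thus all limit points of $\Pi_t$ are carried by $\{\varphi_2\equiv0\}$. This proves the first assertion.

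Almost surely $B_i(t)=o(t)$, and so \eqref{pa} gives $\ln X_1(t)\le o(t)$. On the event $\{X_2(t)\to0\}$, equation \eqref{int} gives
\[
\ln X_1(t)\ge\tilde a_1t-b_{11}\int_0^tX_1(s)\,ds-o(t).
\]
Hence $b_{11}\int_0^tX_1\,ds\ge\tilde a_1t-o(t)$. On the same event,
\[
\ln X_2(t)\ge-\tilde d\,t+c\int_0^{t-\tau_2}X_1(s)\,ds-o(t)\ge\lambda t-o(t),
\]
which contradicts $X_2(t)\to0$. So this event has probability zero. Finally, $X_1(t)\to0$ implies $\ln X_2(t)\le-\tilde d\,t+o(t)$, and hence $X_2(t)\to0$.
\end{proof}

For the uniform kernel on $[0,T]$ we have $h(0+)=1/T$, which gives the critical memory length $2b_{11}/(c\sigma_1^2)$ stated in the Introduction. For a discrete positive delay we have $\kappa=0$. The same is true for any kernel whose density tends to zero at lag zero. Thus case (iii), which is neither persistence nor extinction, occurs for an open set of coefficients with only two species.

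The nonexistence of an invariant probability measure on $\C_+^\circ$ for $\kappa<1$ remains true when $b_{22}=0$. The proof of Theorem \ref{thm2}(i) does not use $\mu_{22}\ne0$, and in Lemma \ref{lm:mean} the finiteness of $m_2(\pi)$ follows from the prey equation because $b_{12}>0$.

\subsection{Stochastic delay food chains and tree-like webs}

Suppose that the feeding graph is a tree when directions are ignored, and that all feeding delays are positive. Suppose also that, for $i\ne j$, we have $\mu_{ij}\ne0$ exactly when $j$ feeds on $i$. Assumptions \ref{a1}(1) and \ref{a2} then hold. Working outward from any vertex, we can choose $w_i>0$ with $w_ic_{ij}=w_j|\mu_{ji}|$ on every link $j\to i$. This gives
\[
\sum_{i,j}w_ix_iA_{ij}x_j=-\sum_iw_i|\mu_{ii}|x_i^2,
\]
so Theorem \ref{thm3} applies. For discrete delays it takes a purely combinatorial form.

\begin{cor}
In such a web, let the self-limitation of each species $i$ be a positive multiple of $X_i(t-r_i)$, with $r_i\ge0$. Then the system is persistent if and only if $x^*$ has positive components and no directed path contains two species with $r_i>0$.
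\end{cor}

\begin{proof}
Every slow species has $\beta_i=0$. Hence $\kappa=0$ if some directed path contains two slow species, and $\kappa=\infty$ otherwise.
\end{proof}

In particular, a persistent food chain with discrete delays can have delayed self-limitation at no more than one level. If this restriction is met, the condition for persistence is the same as without delay; compare \cite{HNchain}.

For a chain $1\to\dots\to n$ whose producer has distributed memory, whose top predator is slow, and whose intermediate levels are prompt,
\[
\kappa=\frac{2\beta_1\,b_2\cdots b_{n-1}}{\sigma_1^2\,c_{21}c_{32}\cdots c_{n,n-1}}.
\]

\subsection{Stochastic delay consumer-resource models}

Following MacArthur \cite{Mac}, consider resources $j$ and consumers $i$ that interact only through consumption. Let $\mu_{ji}$ describe the consumption of $j$ by $i$, and suppose that $c_{ij}=u_iv_j|\mu_{ji}|$. Here $u_i>0$ is the efficiency of the consumer and $v_j>0$ is the value of the resource. Let all feeding delays be positive, and let every species be self-limited as in Assumption \ref{a1}.

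The weights $w_i=1/u_i$ and $w_j=v_j$ show that $A$ is Volterra--Lyapunov stable. The outbreak chains are the links between a slow resource and a slow consumer. Unless $\kappa=1$, Theorem \ref{thm3} shows that the community is persistent if and only if $x^*$ has positive components and
\[
c_{ij}\,\sigma_j^2<2\beta_j\qquad\text{for every such link }j\to i.
\]
A single link with the reverse strict inequality rules out stationary coexistence of the whole community.

\begin{rem}
We have not decided the boundary case $\kappa=1$. The results also do not cover correlated noises, webs in which two different feeding paths join the same pair of species, or consumers whose self-limitation kernel charges arbitrarily short positive lags. In these situations we expect the formula \eqref{kappa} to change.
\end{rem}

\end{document}
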